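\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pa}{\mathrm{Pa}}
\newcommand{\Anc}{\mathrm{Anc}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\acag}{\mathrm{acag}}
\newcommand{\sm}{\setminus}
\newcommand{\ins}{\subseteq}
\newcommand{\Indep}{\mathrel{\perp\!\!\!\perp}}

\title{\bf A Short Proof of the $\sigma$-Separation Markov Property
for Models with Cycles and Latent Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
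We give a short, self-contained proof of the theorem of Forr\'e and Mooij
that $\sigma$-separation implies conditional independence in structural
equations models with cycles and latent variables, provided that the
equations are solvable on every strongly connected component. The strong
marginal version, which includes the error variables, is covered as well.
A separation statement splits the error variables into two independent
groups, and every conditioning variable can be computed from one group
together with the earlier conditioning variables. Revealing these variables
one at a time therefore keeps the groups conditionally independent. The
argument runs on the cyclic graph itself, does not rely on the Markov
property of acyclic models, and works for arbitrary measurable spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and related work}

In a Bayesian network, d-separation implies conditional independence
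(see \cite{GVP90}, \cite{LDLL90}). For non-linear structural equations with
feedback this can fail. Spirtes \cite{Spi95} gave a counterexample, and he
found a weaker criterion that is valid under regularity assumptions and
without latent confounding. Forr\'e and Mooij \cite{FM17} removed these
restrictions. They introduced \emph{directed graphs with hyperedges
(HEDGes)} and \emph{$\sigma$-separation}, and proved the implications
\[
\text{csSEP}\;\implies\;\text{smgdGMP}\;\implies\;\text{mgdGMP}
\;\implies\;\text{gdGMP}.
\]
Here csSEP says that the structural equations are solvable on each strongly
connected component, and gdGMP says that $\sigma$-separation implies
conditional independence. The two properties in between also involve the
error variables (see \ref{def-mp}). The first implication is
\cite[Thm.~3.8.11]{FM17}. Together with its consequence gdGMP it is the
central result of that paper, and it is the theorem that we reprove.

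The proofs known to us have two parts:
\begin{enumerate}
\item[I)] replace the graph by an acyclic one, and show that
$\sigma$-separation turns into d-separation there;
\item[II)] prove, or cite, the global Markov property of acyclic models.
\end{enumerate}
In \cite{FM17}, part (I) rests on path replacement theorems (\S2.8 there).
Part (II) goes through moralization, marginalization and the ordered local
Markov property (Thm.~3.4.5 there). A more direct proof in \cite{FM18}
avoids the theory of hyperedges, but still passes through an acyclic graph.
The same route is taken in \cite{BFPM21} and in the recent extensions
\cite{BM26}, \cite{Moo26}.

For part (II) alone there are proofs that avoid moralization. They prune the
graph, as in \cite{Dar09}, and decompose the model along the connected
components that remain (see \cite{FK23}, \cite{DEEF26}). Among these, Fritz
and Klingler \cite{FK23} cover all standard Borel spaces, by working with
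conditionals of Markov kernels.

The following earlier ideas enter our proof.
\begin{enumerate}
\item The closest work is that of De Lara, Chancelier and Heymann
\cite{DCH21}, \cite{HDC21}. They showed that d-separation amounts to a
splitting of the conditioning set for which two ancestral closures are
disjoint. From this they derived conditional independence for discrete
variables, and they pointed out that continuous cyclic systems behave
differently. Lemma \ref{split} is a version of their splitting for
$\sigma$-separation.
\item We construct the splitting by recording the direction from which a
path reaches a node. This is the device of the reachability algorithms in
\cite{GVP90} and \cite{Sha98}.
\item Two parties with independent inputs remain conditionally independent
given the transcript of any conversation between them. This is a standard
fact of information theory (see \cite{Mau93}, \cite{AC93}), and the
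induction in \ref{main} is an instance of it.
\end{enumerate}

\subsection{Contributions of this paper}

The theorem is not new. Our contribution is the observation that the three
ideas above, applied directly to the cyclic graph, prove it in about a page.
The savings are as follows.
\begin{enumerate}
\item Part (I) disappears. Cycles are handled by a single convention: an
edge inside a strongly connected component is never cut.
\item No moralization, marginalization, passage to an ancestral subgraph or
rerouting of paths is needed. The only operation on paths is appending one
edge.
\item Part (II) is not assumed, and comes out as a special case. We carry
one independence statement through one induction. This uses the tower
property of conditional expectations, and no densities, factorizations or
regular conditional distributions.
\end{enumerate}

\subsection{Results and description of the sections}

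The \emph{Graph Theory} section fixes the notation and proves the splitting
lemma (\ref{split}). The \emph{Markov Properties} section states the one
rule for conditional independence that we need (\ref{reveal}) and proves
that $\sigma$-separation implies conditional independence (\ref{main}). The
marginal versions (\ref{all}) follow by applying the same theorem with the
error variables added as nodes. From \cite{FM17} we take definitions only.

\section{Graph Theory}

\subsection{HEDGes and \texorpdfstring{$\sigma$}{Sigma}-Separation}

\begin{Def}[HEDG]
A \emph{HEDG} $G=(V,E,H)$ consists of a finite set $V$ of nodes, a set
$E\ins V\times V$ of directed edges, and a family $H$ of subsets of $V$ that
contains the singletons and is closed under taking subsets.
\begin{enumerate}
\item The members of $H$ are the \emph{hyperedges}, and $\tilde H$ denotes
the maximal ones. We write $v\leftrightarrow w$ if $v\neq w$ and
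$\{v,w\}\in H$. A directed graph is viewed as a HEDG in which $\tilde H$
consists of the singletons.
\item $\Pa^G$ and $\Anc^G$ denote parents and ancestors, where every node is
its own ancestor. The \emph{strongly connected component} $\Sc^G(v)$
consists of the ancestors of $v$ that have $v$ as an ancestor.
\item The \emph{inputs} of $v$ are the nodes in
\[ \In^G(v):=\Pa^G(\Sc^G(v))\sm\Sc^G(v). \]
\item A \emph{path} is a sequence of $n\ge1$ nodes, repetitions allowed,
with one edge $\to$, $\leftarrow$ or $\leftrightarrow$ of $G$ chosen between
any two consecutive ones. An inner node of the path is a \emph{collider} if
both adjacent edges have an arrowhead at it, and a \emph{non-collider}
otherwise.
\end{enumerate}
\end{Def}

\begin{Rem}
\label{order}
An input $u$ of $v$ has strictly fewer ancestors than $v$. Indeed,
$\Anc^G(u)\ins\Anc^G(v)$, and $v\notin\Anc^G(u)$ because
$u\notin\Sc^G(v)$.
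\end{Rem}

\begin{Def}[$\sigma$-separation, {\cite[Def.~2.8.10]{FM17}}]
\label{def-sep}
Let $A,B,Z\ins V$. A path is \emph{$Z$-$\sigma$-open} if:
\begin{enumerate}
\item its endnodes are not in $Z$,
\item its colliders are in $\Anc^G(Z)$, and
\item no non-collider in $Z$ points, along the path, to a node outside its
own strongly connected component.
\end{enumerate}
We write $A\Indep^\sigma_G B\mid Z$ if there is no $Z$-$\sigma$-open path
from $A$ to $B$. \emph{D-separation}, written $A\Indep^d_G B\mid Z$, is
defined in the same way, except that (3) forbids all non-colliders in $Z$.
The two notions agree if $G$ has no directed cycles or self-loops.
\end{Def}

Given $Z$, we call a directed edge $u\to v$ \emph{cut} if $u\in Z$ and
$v\notin\Sc^G(u)$. All other edges, including the bidirected ones, are
\emph{uncut}. For a path with endnodes outside $Z$, condition (3) says
precisely that all of its edges are uncut.

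\subsection{Splitting a HEDG}

\begin{Lem}[Splitting]
\label{split}
If $A\Indep^\sigma_G B\mid Z$, then there are disjoint sets $U,W\ins V$ such
that:
\begin{enumerate}
\item[(a)] $A\sm Z\ins U$, $\;B\sm Z\ins W$ and $Z\ins U\cup W$;
\item[(b)] every $v\in U$ satisfies $\Sc^G(v)\ins U$ and
$\In^G(v)\ins U\cup Z$, and likewise for $W$;
\item[(c)] no hyperedge meets both $U$ and $W$.
\end{enumerate}
\end{Lem}

\begin{proof}
Call a path \emph{active} if it starts in $A\sm Z$, its edges are uncut and
its colliders lie in $Z$. Call an active path \emph{free} if its last node
lies in $Z$ or the path has no arrowhead at that end. Put
\[
U:=\{v\mid\text{some free path ends in }v\},\qquad
W:=\{v\mid\text{no active path ends in }v\}.
\]
These sets are disjoint and cover $Z$. One-node paths give $A\sm Z\ins U$.
An active path ending in $B\sm Z$ would be $Z$-$\sigma$-open, so
$B\sm Z\ins W$. This shows (a).

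If we append an uncut edge to an active path, the result is active unless
the old last node becomes a collider outside $Z$. This cannot happen if the
path is free, or if the new edge has its tail at that node. Hence:
\begin{enumerate}
\item If $u\to v$ is uncut and $v\in U$, then $u\in U$. Indeed, appending
$v\leftarrow u$ to a free path ending in $v$ gives a free path.
\item If $u\to v$ is uncut and $v\in W$, then $u\in W$. Otherwise, appending
$u\to v$ to an active path ending in $u$ would give an active path ending
in $v$.
\item If $v\leftrightarrow w$ and $v\in U$, then $w\notin W$. Indeed,
appending $v\leftrightarrow w$ to a free path ending in $v$ gives an active
path.
\end{enumerate}
Edges inside a strongly connected component are uncut, and every cut edge
has its tail in $Z$. So (1) and (2) give (b). Finally, (3) gives (c).
\end{proof}

\begin{Eg}
\label{eg}
Let $G$ have the edges
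\[
a\to c\rightleftarrows d\to z\leftrightarrow b,\qquad a\to y\leftarrow b,
\]
and take $A=\{a\}$, $B=\{b\}$, $Z=\{d,z\}$. The only cut edge is $d\to z$.
We find $U=\{a,c,d\}$, where $c$ is reached by the free path
$a\to c\to d\leftarrow c$, and $W=\{z,b\}$. The node $y$ lies in neither
set.
\end{Eg}

\begin{Rem}[Other conventions]
The lemma does not depend on which of the usual definitions of
$\sigma$-separation is chosen.
\begin{enumerate}
\item An active path ending outside $Z$ is also open in the segment version
\cite[Def.~2.8.1]{FM17}. It has no cut edge, and a segment with incoming
arrowheads on both sides contains a collider, which lies in $Z$.
\item Forbidding repeated nodes changes nothing, since an open path stays
open when the piece between two occurrences of a node $v$ is deleted. Only
condition (2) at $v$ needs checking. If $v$ becomes a collider, follow the
old path from the first occurrence of $v$ as long as its edges point
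forward. This stops at an old collider, at the latest at the second
occurrence. So $v\in\Anc^G(Z)$.
\end{enumerate}
\end{Rem}

\section{Markov Properties}

\subsection{General Notations and Properties}

Random variables take values in arbitrary measurable spaces, and
$X_S:=(X_v)_{v\in S}$. The empty tuple is a constant. We say that $Y$ is
\emph{a function of} $L$ if $Y=h(L)$ almost surely for some measurable $h$.
Conditional independence $L\Indep R\mid T$ is symmetric in $L$ and $R$. By
Doob's criterion \cite[Prop.~6.6]{Kal02} it is equivalent to:
\[
\Prob(D\mid L,T)=\Prob(D\mid T)\quad\text{a.s.\ for every event }
D\in\sigma(R).
\]
The next lemma is the familiar combination of weak union and decomposition.

\begin{Lem}[Revealing a function of one side]
\label{reveal}
Suppose that $L\Indep R\mid T$ and that $L'$ and $Y$ are functions of
$(L,T)$. Then $L'\Indep R\mid(T,Y)$.
\end{Lem}

\begin{proof}
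Let $D\in\sigma(R)$. Up to null sets, both $\sigma(L',T,Y)$ and
$\sigma(T,Y)$ lie between $\sigma(T)$ and $\sigma(L,T)$. Conditioning the
identity $\Prob(D\mid L,T)=\Prob(D\mid T)$ on each of them gives
\[
\Prob(D\mid L',T,Y)=\Prob(D\mid T)=\Prob(D\mid T,Y)\quad\text{a.s.}\qedhere
\]
\end{proof}

\subsection{The General Directed Global Markov Property}

Let $G=(V,E,H)$ be a HEDG. For error variables $(E_F)_{F\in\tilde H}$ and
$S\ins V$, we write $E_{[S]}$ for the tuple of those $E_F$ with
$F\cap S\neq\emptyset$.

\begin{Thm}
\label{main}
Let $(E_F)_{F\in\tilde H}$ be jointly independent, and let $(X_v)_{v\in V}$
be random variables on the same probability space such that for every
$v\in V$:
\begin{equation}
\label{solv}
X_v\ \text{ is a function of }\ \big(X_{\In^G(v)},\,E_{[\Sc^G(v)]}\big).
\tag{$*$}
\end{equation}
Then for all $A,B,Z\ins V$:
\[
A\Indep^\sigma_G B\mid Z\quad\implies\quad X_A\Indep X_B\mid X_Z.
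\]
\end{Thm}

\begin{proof}
Take $U$ and $W$ from \ref{split}. List the nodes as $v_1,\dots,v_n$ by
non-decreasing number of ancestors. By \ref{order}, every node comes after
its inputs. Put $V_k:=\{v_1,\dots,v_k\}$ and
\[
L_k:=(E_{[U]},X_{U\cap V_k}),\qquad
R_k:=(E_{[W]},X_{W\cap V_k}),\qquad
T_k:=X_{Z\cap V_k}.
\]
We show by induction that $L_k\Indep R_k\mid T_k$ for $k=0,\dots,n$.

For $k=0$ this says that $E_{[U]}$ and $E_{[W]}$ are independent. It holds
because, by (c), they are disjoint subfamilies of $(E_F)_{F\in\tilde H}$.

Now let $k\ge1$ and $v:=v_k$. If $v\notin U\cup W$, then $v\notin Z$ by (a),
and none of the three tuples changes. Otherwise we may assume by symmetry
that $v\in U$, so that $R_k=R_{k-1}$. By (b) and the choice of the order,
\[
\Sc^G(v)\ins U\qquad\text{and}\qquad\In^G(v)\ins(U\cup Z)\cap V_{k-1}.
\]
So by \eqref{solv} the variable $X_v$, and with it $L_k$, is a function of
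$(L_{k-1},T_{k-1})$. Apply \ref{reveal} with $L':=L_k$, taking $Y:=X_v$ if
$v\in Z$ and $Y$ constant if not. This gives $L_k\Indep R_k\mid T_k$.

Finally, $T_n=X_Z$. By (a), $X_A$ is a function of $(L_n,T_n)$ and $X_B$ is
a function of $(R_n,T_n)$. Applying \ref{reveal} once on each side, with $Y$
constant, gives $X_A\Indep X_B\mid X_Z$.
\end{proof}

\begin{Eg}
In \ref{eg}, think of one party holding $E_{[U]}$ and another holding
$E_{[W]}$. The first computes $X_a$, $X_c$, $X_d$ and announces $X_d$. The
second can then compute $X_b$, $X_z$ and announces $X_z$. The transcript is
$X_Z$. Neither party can compute $X_y$ in general, and neither needs to.
\end{Eg}

\begin{Rem}[Weaker assumptions on the errors]
\label{weak}
Independence of the errors was used only for $k=0$. Suppose instead that
there is one error $E_v$ per node, with $E_{[S]}:=(E_v)_{v\in S}$, and that
$E_{[U]}$ and $E_{[W]}$ are independent whenever $U$ and $W$ are disjoint
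and not joined by a bidirected edge. Then the proof applies unchanged. This
covers the reduced models of \cite[Rem.~4.2.9]{FM17}. For acyclic graphs the
conclusion is known under this assumption (see \cite{Zha25}).
\end{Rem}

\subsection{Marginal Markov Properties}

The remaining graphs are needed only to state the theorem in the form given
in \cite{FM17}.

\begin{Def}[Augmented graphs]
Let $G=(V,E,H)$ be a HEDG and $V^\aug:=V\,\dot\cup\,\{e_F\mid F\in\tilde H\}$.
\begin{enumerate}
\item The \emph{augmentation} $G^\aug$ is the directed graph on $V^\aug$
with the edges of $E$ and the edges $e_F\to v$ for $v\in F$.
\item The \emph{acyclic augmentation} $G^\acag$ is the directed graph on
$V^\aug$ with an edge $u\to v$ for every
$u\in\In^{G^\aug}(v)$.\footnote{This is the graph defined in
\cite[Defs.~2.7.1, 2.7.5]{FM17} and drawn in the accompanying figure. The
edge list printed in Lem.~2.7.7 there omits the edges $e_F\to v$ with
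$v\notin F$.}
\end{enumerate}
\end{Def}

By \ref{order}, $G^\acag$ has no directed cycles or self-loops, so its
inputs are its parents. Thus for both $\Gamma=G^\aug$ and $\Gamma=G^\acag$
we have $\In^\Gamma(e_F)=\emptyset$ and, for $v\in V$,
\begin{equation}
\label{inputs}
\In^\Gamma(v)=\In^G(v)\cup\{e_F\mid F\cap\Sc^G(v)\neq\emptyset\}.
\tag{$**$}
\end{equation}

\begin{Def}[See {\cite[\S3.3, \S3.7, \S3.8]{FM17}}]
\label{def-mp}
Let $\Prob_V$ be a distribution on $\mathcal X_V=\prod_{v\in V}\mathcal X_v$.
An \emph{extension} of $\Prob_V$ is a distribution on a space
$\mathcal X_V\times\prod_{F\in\tilde H}\mathcal E_F$ with marginal
$\Prob_V$. Its coordinates are indexed by $V^\aug$. The pair $(G,\Prob_V)$
may have the following properties:
\begin{enumerate}
\item The \emph{component-wisely solvable structural equations property
(csSEP)}: There are jointly independent errors $(E_F)_{F\in\tilde H}$ and
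variables $(X_v)_{v\in V}$ with law $\Prob_V$ such that every $X_v$ is a
function of $(X_{\Pa^G(v)},E_{[\{v\}]})$ and satisfies \eqref{solv}.
\item The \emph{general directed global Markov property (gdGMP)}: For all
$A,B,Z\ins V$, the separation $A\Indep^\sigma_G B\mid Z$ implies
$X_A\Indep X_B\mid X_Z$ under $\Prob_V$.
\item The \emph{marginal gdGMP (mgdGMP)}: Some extension of $\Prob_V$
satisfies the gdGMP for $G^\aug$.
\item The \emph{strong marginal gdGMP (smgdGMP)}: There is an extension of
$\Prob_V$ under which, for all $A,B,Z\ins V^\aug$, the separation
$A\Indep^d_{G^\acag}B\mid Z$ implies $X_A\Indep X_B\mid X_Z$.
\end{enumerate}
\end{Def}

\begin{Cor}[Forr\'e and Mooij]
\label{all}
For every HEDG $G$ and every distribution $\Prob_V$, the csSEP implies the
smgdGMP, the mgdGMP and the gdGMP.
\end{Cor}

\begin{proof}
The gdGMP is \ref{main}. For the other two, put $X_{e_F}:=E_F$ and take the
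law of $(X_v)_{v\in V^\aug}$ as the extension. Let $\Gamma$ be $G^\aug$ or
$G^\acag$. Its maximal hyperedges are the singletons. Attach the error $E_F$
to $\{e_F\}$ and a constant error to $\{v\}$ for $v\in V$. These errors are
jointly independent. Condition \eqref{solv} for $\Gamma$ is trivial at
$e_F$, and at $v\in V$ it follows from \eqref{solv} for $G$ by
\eqref{inputs}. So \ref{main} applies to $\Gamma$.

For $\Gamma=G^\aug$ this is the mgdGMP. For $\Gamma=G^\acag$ it is the
smgdGMP, because $\sigma$-separation and d-separation agree in that graph.
\end{proof}

\begin{Rem}
In \cite{FM17} all spaces, including the $\mathcal E_F$, are standard Borel.
Our extension uses the error spaces supplied by the csSEP, so \ref{all}
holds with this requirement as well as without it.
\end{Rem}

\section{Discussion}

We derived the $\sigma$-separation Markov property, including its strong
marginal form, from a splitting of the nodes (\ref{split}) and one rule for
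conditional independence (\ref{reveal}). For acyclic graphs the same proof
gives the d-separation criterion for structural equations models with latent
variables.

The proof also shows why edges inside a cycle are left uncut. The solution
at $v$ may depend on all errors and inputs of $\Sc^G(v)$, so the whole
component has to lie on one side of the splitting. Without further
assumptions, d-separation does not suffice (see \cite[Ex.~3.8.6]{FM17}). The
d-separation results of \cite{FM17} for discrete and linear cyclic models
are separate theorems with different hypotheses, and we have not treated
them here.

\end{document}
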